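\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prp}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\Rel}{\operatorname{Rel}}
\newcommand{\tors}{\mathrm{tors}}

\begin{document}
\begin{center}
{\bf\LARGE Uniformity of linear relations among\\[1mm]
integral points on elliptic curves}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\setcounter{section}{-1}
\section{Introduction}

Fix a number field $K$ and a finite set $S$ of places, including the infinite ones. The conjecture of Lang and Vojta predicts that the $S$-integral points of a variety of logarithmic general type lie in a proper closed subset. It is a qualitative statement, and makes no mention of heights.

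Building on work of Caporaso, Harris and Mazur \cite{chm}, Abramovich \cite{abr} drew two consequences from this conjecture: a uniform bound for the number of stably integral points on an elliptic curve, and a uniform bound for torsion. These results leave open how the integral points sit inside the Mordell--Weil group. They do not exclude, for instance, that $P$ and $nP$ are both integral with $n$ arbitrarily large. The known way to exclude this uses conjectural height inequalities of $abc$ type.

Here we show that the qualitative conjecture is enough, and that it controls every linear relation among integral points. For a finite place $v$ and a nonzero point $P\in E(K)$, put
$$d_v(P)=\max\bigl(0,-\tfrac12v(x(P))\bigr),$$
computed on a Weierstrass equation minimal at $v$. We call $P$ {\em $S$-integral} if $d_v(P)=0$ for all $v\notin S$. This is integrality on the N\'eron model, a weaker requirement than the stable integrality of \cite{abr}. Write
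$$\Rel(P_1,\dots,P_n)=\{a\in\ZZ^n: a_1P_1+\dots+a_nP_n=0\}.$$

\begin{thm}[Main theorem]\label{t1}
Assume the Lang--Vojta conjecture, and fix $K$, $S$ and $n$. Let $E$ range over all elliptic curves over $K$, and $P_1,\dots,P_n$ over the $S$-integral points of $E$.
\begin{enumerate}
\item Only finitely many subgroups of $\ZZ^n$ occur as $\Rel(P_1,\dots,P_n)$.
\item For each prime $\ell$, the $\ell$-part of the index of $\sum\ZZ P_i$ in its saturation in $E(K)$ is bounded.
\end{enumerate}
\end{thm}

The method also applies to points which are not integral.

\begin{thm}\label{t2}
Assume the Lang--Vojta conjecture. There is an integer $N=N(K,S)$ with the following property. For every elliptic curve $E/K$, every $P\in E(K)$ of infinite order and every $n>N$, some place $v\notin S$ satisfies $d_v(nP)>0$ and $d_v(P)=0$.
\end{thm}

In particular $nP$ is never $S$-integral for $n>N$, and in every elliptic divisibility sequence over $K$ each term of prime index greater than $N$ has a primitive divisor.

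Both theorems are conditional. We prove no new case of the Lang--Vojta conjecture, and the two open problems of \cite{abr} remain open. The geometric input, proposition \ref{big}, is unconditional.

\subsection{Overview}
Section \ref{moduli} expresses integrality on the N\'eron model by a divisor on moduli space. In section \ref{level} we show that the relevant subvarieties of moduli space are of logarithmic general type once the locus of bad reduction is removed. Our points do meet that locus, so it has to be put back. In section \ref{small} we show that this can be done on any cover which carries a section of infinite order and sufficiently small height. In section \ref{main} we observe that a relation with arbitrarily large coefficients, read modulo one fixed integer, lifts the point to one of finitely many such covers. This proves the main theorem. Theorem \ref{t2} is proved in section \ref{prim}.

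\subsection{Earlier work}
Suppose that canonical heights of integral points are bounded above by a multiple of the height of the curve (the Hall--Lang conjecture), and that those of points of infinite order are bounded below by such a multiple (Lang's height conjecture). Then relations are bounded, by geometry of numbers as in Masser \cite{masser}. Both inequalities follow from the $abc$ conjecture, the second by Hindry and Silverman \cite{hs}. We know of no derivation of either from the Lang--Vojta conjecture.

Unconditionally, Ingram \cite{ingram} showed over $\QQ$ that at most one multiple $nP$ is integral beyond a bound depending on the Tamagawa numbers. Silverman \cite{silw} proved the existence of primitive divisors for a fixed curve and point; uniform versions are studied in \cite{emw} and \cite{is}. For the present state of Lang's conjecture on the number of integral points, see \cite{amoyal}.

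Several ingredients of the proof are borrowed. Noetherian induction on moduli space comes from \cite{chm} and \cite{abr}. The averaging of local heights in lemma \ref{hs} is that of \cite{hs}; we read it as an inequality between divisors. The use of high covers to gain general type goes back to Manin \cite{manin}. It was developed by Cadoret and Tamagawa \cite{ct} over curves, and by Abramovich and V\'arilly-Alvarado \cite{av} and Brunebarbe \cite{bru} for level structures. We use Merel's theorem \cite{merel} throughout, and fix an integer $t=t(K)\ge1$ which kills $E(K)_\tors$ for every $E/K$.

\subsection{The Lang--Vojta conjecture}
Let $Y$ be smooth and projective, and $D$ a reduced normal crossings divisor. Then $Y\setminus D$ is of {\em logarithmic general type} if $K_Y+D$ is big. For a singular variety one passes to a resolution. We assume the following statement, the same hypothesis as in \cite{abr}.

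\medskip
{\bf Conjecture.} If $X/K$ is of logarithmic general type and of positive dimension, and $\mathcal X$ is a model of $X$ over $\cO_{K,S'}$ for some finite set $S'$, then $\mathcal X(\cO_{K,S'})$ is not Zariski dense.
\medskip

We need two geometric facts. The first is that a variety with a dominant, generically finite morphism to a variety of logarithmic general type is itself of logarithmic general type. The second is the addition theorem over a base of logarithmic general type (see \cite{fujino}):

\medskip
{\em If $X\to W$ is a dominant morphism in characteristic $0$, and both $W$ and the components of the geometric generic fiber are of logarithmic general type, then so is $X$.}
\medskip

In these two facts a point counts as a variety of logarithmic general type.

\section{Integrality as a condition on moduli}\label{moduli}

\subsection{A local invariant}
Minimal equations change under ramified extensions, so we replace $d_v$ by a better behaved quantity. Let $v$ be a normalized discrete valuation of residue characteristic different from $2$ and $3$. For a point $P=(x,y)$ on $y^2=x^3+a_4x+a_6$, put
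$$\nu_v(P)=\max\bigl(0,\ \min(3v(a_4),2v(a_6))-6v(x)\bigr).$$
This does not depend on the equation. In a finite extension it is multiplied by the ramification index.

\begin{lem}\label{nu}
We have $12d_v(P)\le\nu_v(P)\le12d_v(P)+10$. If the reduction is good or multiplicative, then $\nu_v(P)=12d_v(P)$.
\end{lem}

{\bf Proof:} On a minimal equation, $\mu=\min(3v(a_4),2v(a_6))$ lies between $0$ and $10$, and it is $0$ in the semistable case. If $d_v(P)=0$ then $\nu_v(P)\le\mu$. Otherwise $\nu_v(P)=\mu+12d_v(P)$. \qed

\medskip
We treat two situations together, one for each theorem.

\begin{dfn}
For an elliptic curve with nonzero points $P_1,\dots,P_n$, define $\beta_v$ as follows.

\smallskip
Case I ($n$ arbitrary): \ $\beta_v=\max_i\nu_v(P_i)$.

Case II ($n=2$): \ $\beta_v=\max\bigl(0,\ \nu_v(P_1)-\nu_v(P_2),\ \nu_v(P_2)-2\nu_v(P_1)\bigr)$.
\smallskip

\noindent A tuple over $K$ is {\em admissible} if $\beta_v\le10$ for all $v\notin S$.
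\end{dfn}

From now on $S$ contains the places above $2$ and $3$; enlarging $S$ only strengthens the theorems. By lemma \ref{nu}, tuples of $S$-integral points are admissible in case I. Pairs with
\begin{equation}\label{pair}
d_v(P_1)\le d_v(P_2)\le2d_v(P_1)\qquad\text{for all }v\notin S
\end{equation}
are admissible in case II. In both cases,
\begin{equation}\label{gap}
\text{good reduction and }\beta_v\le10\quad\Longrightarrow\quad\beta_v=0.
\end{equation}

\subsection{The boundary divisor}
Let $M_n$ be the moduli variety over $K$ of tuples $(E;P_1,\dots,P_n)$ with all $P_i\ne0$ and with no nontrivial automorphism. The points need not be distinct. Concretely, $M_n$ is the quotient by $\mathbb G_m$ of the locus of tuples $(a_4,a_6,x_1,y_1,\dots,x_n,y_n)$ with nonzero discriminant and trivial stabilizer. It carries a universal family. A tuple containing a point of infinite order has no nontrivial automorphism, so it defines a point of $M_n$.

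Let $V\subset M_n$ be a geometrically irreducible closed subvariety of positive dimension, and put $F=K(V)$. Write $(E;P_1,\dots,P_n)$ for the tuple over $F$, and $(E_b;P_1(b),\dots,P_n(b))$ for the tuple at $b\in V$.

\begin{lem}\label{div}
There are a smooth projective model $Y_0$ of $F$, on which the $j$-invariant is a morphism to $\PP^1$, and an effective divisor $B$ on $Y_0$, with the following properties.
\begin{enumerate}
\item Let $w$ be a discrete valuation of an extension of $F$, trivial on $K$. Then $\beta_w$ is the value of $w$ on a local equation of $B$ at the center of $w$.
\item The pair $(Y_0,B)$ has a smooth projective model over some $\cO_{K,S'}$ such that, for all $K$-points $b$ of a dense open subset and all $v\notin S'$, the intersection multiplicity of $b$ with $B$ at $v$ is $\beta_v(b)$.
\end{enumerate}
\end{lem}

{\bf Proof:} Fix an equation over $F$. The function $\beta$ is built from the valuations of finitely many elements of $F^*$ by addition, subtraction and minimum; terms in which $a_4$, $a_6$ or $x_i$ vanishes identically drop out. On fractional ideals these operations are product, quotient and sum. The quotient is available once the ideals have been made invertible by blowing up. So on a suitable smooth model $\beta$ is the valuation of an invertible fractional ideal $\cO(-B)$, and $B$ is effective because $\beta\ge0$. The construction uses finitely many identities among ideals. These persist over some $\cO_{K,S'}$, which gives (2). \qed

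\medskip
Let $\pi:Y\to Y_0$ be a generically finite surjective morphism, with $Y$ smooth and projective. Each prime divisor $T\subset Y$ defines a valuation. We attach three divisors to $Y$:
\begin{itemize}
\item $D$, the sum of the $T$ with $\beta_T>10$;
\item $Z$, the sum of the $T$ at which $E$ has bad reduction;
\item $J=\sum N_T\,T$, the divisor of poles of $j$.
\end{itemize}
The divisors $D$ and $Z$ are reduced, while $J$ is a pullback from $Y_0$.

\begin{lem}\label{int}
Suppose that $\pi$ is defined over $K$. Outside a proper closed subset, the points of $Y(K)$ lying over admissible points of $V$ are integral on one fixed model of $Y\setminus D$.
\end{lem}

{\bf Proof:} The divisor $\pi^*B-11D$ is effective. After enlarging $S'$, the same holds on a smooth projective model of $Y$ mapping to the model of $Y_0$. By lemma \ref{div}(2), a point meeting $D$ at $v\notin S'$ would have $\beta_v\ge11$. \qed

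\medskip
Our aim is to find covers $Y$ for which $K_Y+D$ is big.

\section{Level 3 structure and logarithmic general type}\label{level}

In this section and the next we work over $\overline K$, and $F$ stands for $\overline K(V)$. In case II we always make the assumption
\begin{equation}\label{indep}
P_1\text{ and }P_2\text{ are linearly independent over }\operatorname{End}(E_{\overline F}).
\end{equation}

Let $\overline X\to Y_0$ be a smooth projective model of $F(E[3])$. Let $\Delta$ be the reduced preimage of $B\cup\{j=\infty\}$, which we may assume has normal crossings. Put $X=\overline X\setminus\Delta$.

\begin{lem}\label{lgt}
The variety $X$ is of logarithmic general type.
\end{lem}

{\bf Proof:} Let $\cE\to Y(3)$ be the universal elliptic curve with level $3$ structure, and $\cE^n$ its $n$-th fibered power. The curve $Y(3)$ is $\PP^1$ minus four points, so it is of logarithmic general type. After blowing up $\overline X$ we have a morphism $X\to\cE^n$, generically finite onto its image. Every valuation with center on $X$ has good reduction and $\beta=0$.

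{\em Case I.} The image lies in $(\cE\setminus0)^n$. Every irreducible subvariety of this space is of logarithmic general type, by induction on $n$: when the last point is forgotten, the generic fiber is finite or a punctured elliptic curve, and the addition theorem applies.

{\em Case II.} By the addition theorem it suffices to treat a component $X_1$ of the geometric generic fiber of $X$ over its image in $Y(3)$. It is generically finite over an irreducible closed subvariety $W\subset E_1\times E_1$, where $E_1$ is the corresponding fiber of $\cE$. Put $\Theta_i=\{P_i=0\}$. If $W$ is a point or a curve of geometric genus at least $2$, there is nothing to prove.

Suppose $W$ is a translate of an elliptic curve. By (\ref{indep}) it misses the origin. It meets the ample divisor $\Theta_1+\Theta_2$, at a point where exactly one of the $P_i$ vanishes. Valuations centered at that point have $\beta>0$. So $X_1$ maps to a punctured elliptic curve.

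Suppose finally that $W=E_1\times E_1$. Blow up the origin, and then the point where the exceptional curve meets the strict transform of $\Theta_2$. On the resulting surface $\widetilde W$, let $G_1,G_2$ be the exceptional curves in this order, and let $C_i$ be the strict transform of $\Theta_i$. Then
$$\Theta_1=C_1+G_1+G_2,\qquad\Theta_2=C_2+G_1+2G_2,\qquad K_{\widetilde W}=G_1+2G_2.$$
A valuation centered on $C_1$ has $\nu(P_1)>\nu(P_2)$, and one centered on $C_2$ has $\nu(P_2)>2\nu(P_1)$. Hence, after a further blowup, $X_1$ maps to $\widetilde W\setminus(C_1\cup C_2)$. This surface is of logarithmic general type, because
$$K_{\widetilde W}+C_1+C_2\ge\tfrac12(\Theta_1+\Theta_2).$$
\qed

\medskip
For $\QQ$-divisors or their numerical classes, write $D_1\preceq D_2$ if $D_2-D_1$ is pseudo-effective. The point of the next lemma is that $\delta$ does not depend on the cover.

\begin{lem}\label{delta}
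Let $H$ be an effective ample divisor on $Y_0$. There is $\delta>0$ such that for every $\pi:Y\to Y_0$ as above,
$$K_Y+D+Z\succeq\delta\,\pi^*H.$$
\end{lem}

{\bf Proof:} By lemma \ref{lgt}, for some $s\ge1$ there is a nonzero section $\eta$ of $s(K_{\overline X}+\Delta)$ whose divisor contains the pullback of $H$. Let $\rho:Y'\to Y$ be the normalization of $Y$ in the field obtained by adjoining $E[3]$. Let $G$ be the reduced preimage of $D\cup Z$. In codimension one, $\rho$ ramifies only over $Z$. Therefore
$$K_{Y'}+G=\rho^*\bigl(K_Y+(D+Z)_{\rm red}\bigr).$$

The rational map $Y'\dashrightarrow\overline X$ is defined at the generic point of each prime divisor $T'\subset Y'$. Divide $\eta$ by a local equation of $H$. The quotient is a regular logarithmic $s$-canonical form near the image of that point, so its pullback has a pole of order at most $s$ along $T'$. If $T'\not\subset G$, then by (\ref{gap}) the image lies in $X$, and there is no pole. Thus $s(K_{Y'}+G)-\rho^*\pi^*H$ is linearly equivalent to an effective divisor. Push forward to $Y$ and take $\delta=1/s$. \qed

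\section{Small sections and bad reduction}\label{small}

\subsection{The canonical height as a divisor class}
Let $L$ be the function field of $Y$. For a prime divisor $T$ and a nonzero $P\in E(L)$, let $\lambda_T(P)$ be the N\'eron local height, in the normalization which is independent of the equation. We use three standard properties (\cite{lang}, chapter III; \cite{sila}, chapter VI).

\begin{enumerate}
\item[(a)] If $P$ reduces to a nonsingular point of a minimal equation, then
$$\lambda_T(P)=d_T(P)+\tfrac1{12}v_T(\mathrm{disc}_{\min}).$$
\item[(b)] There is a homomorphism $\alpha_T:E(L)\to\QQ/\ZZ$ with
$$\lambda_T(P)=\tfrac1{12}\nu_T(P)+\tfrac12N_T\,\mathbf B(\alpha_T(P)).$$
Here $\mathbf B(x)=\sum_{h\ge1}\cos(2\pi hx)/(\pi h)^2$ is the periodic second Bernoulli function, with values in $[-\frac1{12},\frac16]$. To see this, pass to an extension where the reduction is good or split multiplicative, and use lemma \ref{nu}.
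\item[(c)] Provided none of the points involved is zero,
\begin{align*}
\lambda_T(P+Q)+\lambda_T(P-Q)&=2\lambda_T(P)+2\lambda_T(Q)
+\tfrac16v_T\bigl((x(P)-x(Q))^6/\mathrm{disc}\bigr),\\
\lambda_T(2P)&=4\lambda_T(P)+\tfrac14v_T\bigl((2y(P))^4/\mathrm{disc}\bigr).
\end{align*}
\end{enumerate}

Put $\Lambda(P)=\sum_T\lambda_T(P)\,T$. Let $q(P)$ be the numerical class of this $\QQ$-divisor, and set $q(0)=0$. By (c), $q$ is a quadratic form on any torsion free subgroup of $E(L)$. If $P$ has infinite order, then $\Lambda(kP)+J/24$ is effective for all $k\ge1$, by (b). Dividing by $k^2$ and letting $k$ grow gives $q(P)\succeq0$.

Now let $U_1,\dots,U_r$ lie in a torsion free subgroup. The identity
$$r\sum_iq(U_i)-q\Bigl(\sum_iU_i\Bigr)=\sum_{i<i'}q(U_i-U_{i'})$$
shows that
\begin{equation}\label{cs}
q\Bigl(\sum_iU_i\Bigr)\preceq r\sum_iq(U_i).
\end{equation}

\begin{lem}[compare \cite{hs}]\label{hs}
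For each integer $k\ge1$ there is a constant $C_k$, depending only on $k$, such that every $R\in E(L)$ of infinite order satisfies
$$Z\preceq\frac2k\,J+C_k\,q(R).$$
\end{lem}

{\bf Proof:} Put $e=12\cdot k!$ and consider the weighted average
$$\Psi=\frac2k\sum_{i=1}^k\Bigl(1-\frac i{k+1}\Bigr)\Lambda(ieR).$$
The weights sum to $1$. Positivity of the Fej\'er kernel gives
$$\sum_{i=1}^k\Bigl(1-\frac i{k+1}\Bigr)\cos(2\pi ix)\ge-\frac12,
\quad\text{hence}\quad
\sum_{i=1}^k\Bigl(1-\frac i{k+1}\Bigr)\mathbf B(ix)\ge-\frac1{12}.$$
By (b), the coefficient of any $T$ in $12\Psi$ is at least $-N_T/k$. So $12\Psi+2J/k$ is effective, and its coefficient at $T$ is at least $1$ when $N_T>k$.

Suppose instead that $T\subset Z$ and $N_T\le k$. The geometric group of components at $T$ has order $N_T$ or order at most $4$, so it is killed by $e$. By (a), $\lambda_T(ieR)\ge1/12$ for every $i$, and the coefficient of $T$ in $12\Psi$ is at least $1$.

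Thus $Z\le12\Psi+2J/k$. Since $\Psi\preceq k^2e^2q(R)$, we may take $C_k=12k^2e^2$. \qed

\subsection{Division covers}
Let $\Gamma\subset E(K(V))$ be the group generated by $P_1,\dots,P_n$. Suppose it has rank $r\ge1$, and choose $Q_1,\dots,Q_r\in\Gamma$ forming a basis modulo torsion.

\begin{prp}\label{big}
There is an integer $m_0$ with the following property. Let $m\ge m_0$, and let $c\in\ZZ^r$ be nonzero with $\max|c_i|\le m^{1-1/r}$. Let $\pi:Y\to Y_0$ be a cover as above, and suppose that some $R\in E(L)$ satisfies
$$mR=t\,(c_1Q_1+\dots+c_rQ_r).$$
Then $K_Y+D$ is big.
\end{prp}

{\bf Proof:} By the definition of $\nu$, there are $f_i\in F^*$ with $\nu_w(Q_i)\le\max(0,w(f_i))$ for every valuation $w$. The divisor of zeros of $f_i$ on $Y$ is at most the pullback of its divisor of zeros on $Y_0$. Choose an effective ample divisor $H$ on $Y_0$ which is $\succeq$ each of these zero divisors and the polar divisor of $j$. On every cover we then have $J\preceq\pi^*H$, and also $q(Q_i)\preceq\pi^*H$ by (b).

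The point $R$ has infinite order, and (\ref{cs}) gives
$$q(R)=\frac{t^2}{m^2}\,q\Bigl(\sum c_iQ_i\Bigr)\preceq t^2r^2m^{-2/r}\,\pi^*H.$$
Combining this with lemmas \ref{delta} and \ref{hs},
$$K_Y+D\succeq\Bigl(\delta-\frac2k-C_k\,t^2r^2m^{-2/r}\Bigr)\pi^*H.$$
Fix $k>4/\delta$. The coefficient is then positive for all $m$ beyond a bound independent of $c$ and $Y$. Since $\pi^*H$ is big, so is $K_Y+D$. \qed

\section{The main theorem}\label{main}

We return to the ground field $K$, keeping the notation $V$, $\Gamma$, $Q_i$, $m_0$, and assumption (\ref{indep}) in case II. A vector in $\ZZ^r$ is {\em primitive} if its entries have no common factor.

\begin{prp}\label{key}
Assume the Lang--Vojta conjecture.
\begin{enumerate}
\item Fix $m\ge m_0$. Consider the admissible $b\in V(K)$ for which some primitive $a\in\ZZ^r$ satisfies
$$\sum a_iQ_i(b)\in mE_b(K)+E_b(K)_\tors.$$
These points are not Zariski dense in $V$.
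\item The admissible $b\in V(K)$ at which $\Gamma\to E_b(K)$ is not injective are not Zariski dense in $V$.
\end{enumerate}
\end{prp}

{\bf Proof:} (1) Given such $b$ and $a$, there is $R_0\in E_b(K)$ with $t\sum a_iQ_i(b)=mR_0$. The lattice $\ZZ a+m\ZZ^r$ has index $m^{r-1}$ in $\ZZ^r$. By Minkowski's theorem it contains a nonzero vector $c=ua+mc'$ with $\max|c_i|\le m^{1-1/r}$. The point
$$R=uR_0+t\sum c_i'Q_i(b)\in E_b(K)$$
satisfies $mR=t\sum c_iQ_i(b)$. So $b$ lifts to a $K$-point of the finite \'etale cover
$$V_c=\Bigl\{(b,R):R\in E_b,\ mR=t\sum c_iQ_i(b)\Bigr\}\longrightarrow V.$$

There are finitely many possible $c$, however large $a$ may be. Suppose the points $b$ are dense in $V$. Then their lifts are dense in some irreducible component of some $V_c$. This component has dense $K$-points, so it is geometrically irreducible. Choose a smooth projective model $\pi:Y\to Y_0$ of it on which the support of $\pi^*B$ has normal crossings. By proposition \ref{big}, $Y\setminus D$ is of logarithmic general type. By lemma \ref{int}, it has a dense set of integral points. This contradicts the conjecture.

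(2) In characteristic $0$, specialization is injective on torsion. A nonzero element of the kernel therefore has the form $u\sum a_iQ_i+\tau$, with $u\ne0$, $a$ primitive and $\tau$ torsion. Then $\sum a_iQ_i(b)$ is torsion, and (1) applies. \qed

\medskip
{\bf Proof of the main theorem:} If all the $P_i$ are torsion, then $\Rel(P_1,\dots,P_n)$ contains $t\ZZ^n$, and the index in (2) is at most $t^2$. We may discard these tuples. The others are points of $M_n(K)$, admissible in case I.

Suppose (1) fails. Choose an infinite set $\Sigma$ of such points with pairwise distinct groups of relations. Let $V\subset M_n$ be minimal among the closed subsets containing infinitely many points of $\Sigma$, and replace $\Sigma$ by $\Sigma\cap V$. Then $V$ is irreducible and of positive dimension, and each proper closed subset contains only finitely many points of $\Sigma$. In particular $V$ is geometrically irreducible. The group $\Gamma$ has positive rank, since its specializations at $\Sigma$ do.

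By proposition \ref{key}(2), specialization is injective on $\Gamma$ at all but finitely many $b\in\Sigma$. All these $b$ have the same group of relations as the generic tuple, a contradiction.

Suppose (2) fails for the prime $\ell$. Choose a sequence $\Sigma$ along which the $\ell$-part of the index tends to infinity, and choose $V$ in the same way. Fix a power $m\ge m_0$ of $\ell$. By proposition \ref{key}, for all but finitely many $b\in\Sigma\cap V$ the map
$$\ZZ^r\to E_b(K)/E_b(K)_\tors,\qquad a\mapsto\sum a_iQ_i(b),$$
is injective and sends no primitive vector to a multiple of $m$. So none of its $r$ elementary divisors is divisible by $m$. The $\ell$-part of the index is then at most $t^2m^r$, again a contradiction. \qed

\begin{cor}
Assume the Lang--Vojta conjecture, and fix $K$ and $S$.
\begin{enumerate}
\item Let $E(K,S)$ be the set of stably $S$-integral points of $E$, and let $G_E$ be the group it generates. As $E$ varies, the pairs $(G_E,E(K,S))$ fall into finitely many isomorphism classes of abelian groups with a distinguished subset.
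\item Suppose $P_1,\dots,P_r$ are $S$-integral and form a basis of $E(K)\otimes\QQ$. Then the coordinates of any $S$-integral point in this basis lie in a finite set depending only on $K$, $S$ and $r$.
\end{enumerate}
\end{cor}

{\bf Proof:} Under the conjecture, $\#E(K,S)$ is bounded in terms of $K$ and $S$ (\cite{abr}, theorem 1). For (1), apply theorem \ref{t1} to the tuple of all elements of $E(K,S)$. For (2), the coordinates of $P$ are determined by $\Rel(P_1,\dots,P_r,P)$. \qed

\medskip
{\bf Remark.} Minimality of the equation cannot be dropped, since any two nonzero points $P$ and $nP$ become integral after rescaling. Nor is it enough that only some of the points be integral, as the pairs $(P,nP)$ with $P$ integral show.

\medskip
{\bf Open problem:} Make theorem \ref{t1} uniform over all extensions of $K$ of a given degree.

\section{Primitive divisors}\label{prim}

We now use case II.

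\begin{lem}\label{mult}
Assume the Lang--Vojta conjecture. Only finitely many $n\ge1$ have the following property: for some $E/K$ and some $P\in E(K)$ of infinite order, the pair $(P,nP)$ satisfies {\rm(\ref{pair})}.
\end{lem}

{\bf Proof:} Otherwise we obtain an infinite set $\Sigma\subset M_2(K)$ of points, admissible in case II, with distinct values of $n$. Choose $V$ as in the proof of the main theorem.

We check (\ref{indep}). Suppose $\phi_1P_1+\phi_2P_2=0$ with $\phi_i\in\operatorname{End}(E_{\overline F})$. This relation holds over a finite cover of a dense open subset of $V$. At all but finitely many $b\in\Sigma\cap V$ it shows that $\phi_1+n\phi_2$ kills a point of infinite order on $E_b$. Endomorphisms specialize injectively, so $\phi_1+n\phi_2=0$. As this holds for two different values of $n$, we get $\phi_1=\phi_2=0$.

Thus $\Gamma\simeq\ZZ^2$, and specialization fails to be injective at every point of the dense set $\Sigma\cap V$. This contradicts proposition \ref{key}(2). \qed

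\medskip
{\bf Proof of theorem \ref{t2}:} Enlarge $S$ to contain the places ramified over $\QQ$. Let $P$ have infinite order. For $v\notin S$ with $d_v(P)>0$, the formal group gives
\begin{equation}\label{formal}
d_v(nP)=d_v(P)+v(n).
\end{equation}
Call $n$ {\em exceptional} if there are $E$ and a point $P$ of infinite order such that every $v\notin S$ with $d_v(nP)>0$ has $d_v(P)>0$. We must bound the exceptional integers. By (\ref{formal}), every divisor of an exceptional integer is exceptional.

If $n$ is an exceptional prime, then $v(n)\le1$ for all $v\notin S$, so $(P,nP)$ satisfies (\ref{pair}). By lemma \ref{mult} there are only finitely many exceptional primes. Let $S_1$ be the union of $S$ and the places above them.

Now let $n$ be any exceptional integer. All its prime factors are exceptional, so $v(n)=0$ for $v\notin S_1$. Hence $d_v(nP)=d_v(P)$ for all $v\notin S_1$. A second application of lemma \ref{mult}, with $S_1$ in place of $S$, bounds $n$. \qed

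\medskip
For composite $n$, a primitive divisor of $nP$ must avoid $(n/p)P$ for every prime $p$ dividing $n$. This condition involves an unbounded number of points, and our argument does not reach it.

\medskip
{\bf Open problem:} Does the Lang--Vojta conjecture give a primitive divisor at every index beyond a uniform bound?

\end{document}
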